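# The Price of Adaptivity in Online Importance Sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** An online sampler receives a stream of nonnegative cost functions, decides on arrival whether to keep each one, and must approximate their sum on every query at all times. The known general way to protect such a sampler from an adaptive adversary is a union bound over the queries, which typically squares the sample size. We show that this loss is avoidable for translation-invariant distances and unavoidable in general.

First, we give an adversarially robust importance sampler for arbitrary length functions on any finite group $G$. It keeps $\tilde O(\epsilon^{-2}\log|G|\log\Delta)$ items, where $\Delta$ bounds the total cost. On $\mathbb R^n$, the same algorithm keeps $\tilde O(\epsilon^{-2}n\log\kappa)$ terms of any sum of seminorms with condition number $\kappa$. It also covers symmetric submodular functions, monotone subadditive functions, linear codes, cut and spectral hypergraph sparsifiers, and $\ell_p$ subspace embeddings for $0<p\le2$.

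Second, we construct a problem with polynomially many possible items for which $\tilde O(s)$ samples suffice against an oblivious adversary, while every online algorithm needs $\Omega(s^2)$ against an adaptive one. We prove that this quadratic gap is the largest possible, up to logarithmic factors.

## 1 Introduction

A coreset problem consists of a set of queries and a universe of items, each item being a nonnegative cost function on the queries. Items $f_1,\dots,f_m$ arrive in a stream. An *online* algorithm gives $f_t$ a weight $w_t\ge0$ on arrival and never revises it. The item is *kept* if $w_t>0$. Write

$$F_t=\sum_{u\le t}f_u,\qquad \tilde F_t=\sum_{u\le t}w_uf_u .$$

The algorithm *maintains an $\epsilon$-coreset* if $|\tilde F_t(x)-F_t(x)|\le\epsilon F_t(x)$ for all times $t$ and all queries $x$.

An *importance sampler* chooses a probability $p_t$, and sets $w_t=1/p_t$ with that probability and $w_t=0$ otherwise. It is *self-weighted* if $p_t$ depends only on $f_t$ and the sequence of items kept so far, with their weights. An *oblivious* adversary fixes the stream in advance. An *adaptive* adversary sees all earlier coin tosses before it chooses $f_t$.

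Uniform sampling under adaptive inputs is well understood [BY20, ABD+21]. For importance sampling, Braverman et al. [BHM+21] gave the first general bounds, and Jiang, Peng and Weinstein [JPW23] improved them for $\ell_2$ subspace embeddings. Kenneth-Mordoch and Sapir [KS25] then gave a framework for all coreset problems. They prove that sampling is robust for one fixed query and take a union bound over a net of queries.

The resulting sample size is the total online sensitivity times the logarithm of the size of the net. Both factors are typically at least linear in the dimension, so the bound is quadratic where oblivious algorithms are nearly linear. Closing this gap was left open in [KS25].

For $\ell_2$ subspace embeddings the gap is now closed. A derandomized barrier method achieves nearly linear size [BDM+20], and Goranci et al. [GKP+26] recently proved that online leverage-score sampling is itself robust. Both arguments rely on matrices. We ask the general question: does adaptivity have a polynomial price in online sampling, and for which costs can it be avoided?

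Throughout, $\delta$ is the failure probability, and $\tilde O(X)$ hides factors polynomial in $\log X$ and $\log(1/\delta)$.

### 1.1 Length Functions on Groups

A *length function* on a group $G$ is a map $f:G\to\mathbb R_+$ with $f(1)=0$, $f(x^{-1})=f(x)$ and $f(xy)\le f(x)+f(y)$. Equivalently, $f$ is the distance from the identity in a left-invariant pseudometric.

**Theorem 1.1.** *Let $G$ be a finite group. There is a self-weighted importance sampler with the following guarantee. Given an adaptive stream of length functions on $G$ whose nonzero values are at least $1$ and whose sum is at most $\Delta$ everywhere, with probability $1-\delta$ it maintains an $\epsilon$-coreset and keeps $\tilde O(\epsilon^{-2}\log|G|\log\Delta)$ items.*

The bound has the logarithm of the number of queries as a factor, but the total sensitivity has disappeared. Length functions on $\mathbb F_2^n$ include hyperedge cut functions, symmetric submodular functions and monotone subadditive set functions. Each of these classes therefore has robust online sparsifiers of size $\tilde O(\epsilon^{-2}n\log\Delta)$. Indicators of complements of subgroups give the same result for linear codes.

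For hypergraph cuts, the bound of [KS25] was $\tilde O(\epsilon^{-2}n^2\log m)$. Ours matches, up to the hidden factors, the oblivious lower bound $\Omega(\epsilon^{-2}n\log m)$ of [KLP25], as quoted in [KS25]. Nearly linear sparsifiers were known offline for symmetric submodular functions [JLLS23] and linear codes [KPS24]. For general length functions, or monotone subadditive functions, we know of no such bound even offline.

### 1.2 Seminorms and Subspace Embeddings

Fix $0<p\le2$. A stream of $p$-th powers of seminorms on $\mathbb R^n$ is *$\kappa$-conditioned* if

$$\|x\|_2\le F_t(x)^{1/p}\le\kappa\|x\|_2$$

for every $t$ and every $x$ orthogonal to the subspace on which $F_t$ vanishes.

**Theorem 1.2.** *There is a self-weighted importance sampler that, given an adaptive $\kappa$-conditioned stream with $\kappa\ge2$, maintains an $\epsilon$-coreset for all $x\in\mathbb R^n$ with probability $1-\delta$. It keeps*

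1. *$\tilde O(\epsilon^{-2}n\log\kappa)$ items, if $p\le1$ and the seminorms are arbitrary;*
2. *$\tilde O(\epsilon^{-2}n\log\kappa\cdot\log^2(2N))$ items, if $p\le2$ and $f_t(x)=\|A_tx\|_\infty^p$ for matrices $A_t$ with at most $N$ rows.*

Part 1 brings the offline theorem of Jambulapati, Lee, Liu and Sidford [JLLS23] on sums of norms to adaptive online streams.

Part 2 with $N=1$ gives $\ell_p$ subspace embeddings, and matches the oblivious bound of [WY23] up to the hidden factors. With $N\le n^2$ and $p=2$, it gives spectral hypergraph sparsifiers with $\tilde O(\epsilon^{-2}n\log W)$ hyperedges, for positive integer weights of total $W$. The nearly linear online algorithms for that problem [STY24, KLP25, CWXZ25] were analyzed for oblivious streams. A factor $\log\kappa$ is necessary already for $p=2$ and $N=1$ [CMP16].

### 1.3 General Costs

Without further structure, the union bound of [KS25] cannot be improved.

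**Theorem 1.3.** *For every $s\ge4$ there is a coreset problem with at most $2s^6$ possible items, $s^{O(s)}$ queries and integer costs in $[1,2s^5]$, with the following properties.*

1. *On every fixed stream of length at most $2s^2$, an importance sampler maintains an $\epsilon$-coreset and keeps $\tilde O(\epsilon^{-2}s)$ items, with probability $1-\delta$.*
2. *Against an adaptive stream of length $s^2$, every online algorithm keeps at least $s^2/2$ items in every run in which it maintains a $\frac16$-coreset.*

For uniform sampling with additive error, adaptivity costs at most a factor logarithmic in the size of the universe, by [BY20] and the Sauer–Shelah lemma. Theorem 1.3 shows that relative error behaves differently. The separation is also unlike the memory separation of [KMNS21], since it allows unlimited memory and comes only from the irrevocability of decisions.

The exponent $2$ is tight.

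**Theorem 1.4.** *Consider a coreset problem with a finite universe $\mathcal U$ and costs in $\{0\}\cup[1,W]$, and let $\epsilon\le1/20$. Suppose that on every fixed stream of length at most $2m$, some online algorithm maintains an $\epsilon$-coreset with at most $s$ items with positive probability. Then, on adaptive streams of length $m$, an importance sampler maintains an $O(\epsilon)$-coreset and keeps $\tilde O\big(\epsilon^{-2}s^2\log m\,\log(|\mathcal U|mW)\big)$ items, with probability $1-\delta$.*

**Limitations.** Our results concern sample size. Between updates, the sampler of Theorems 1.1 and 1.2 stores only its sample and two extra numbers per kept item. However, computing a sampling probability is in general an exponential-size computation, and we leave an efficient implementation open. We do not treat $p>2$.

### 1.4 Organization

Section 2 explains the ideas. Section 3 proves a general sampling theorem, and Sections 4 and 5 derive Theorems 1.1 and 1.2 from it. Section 6 proves Theorems 1.3 and 1.4.

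## 2 Technical Overview

Offline analyses avoid a uniform union bound by chaining: a query of small total cost is approximated within a small net. These nets depend on the whole stream. Against an adaptive adversary they therefore depend on the sampler's coins, and the concentration step fails. We replace the nets by a random process that is generated as the stream arrives.

**A learner in place of a net.** Imagine a learner who tries to locate a uniformly random hidden point of the group. Each kept item $f$ allows it one noisy observation, whose law changes slowly with respect to the distance defined by $f$. The *radius* of a new item is the typical distance, measured by that item, from the hidden point to the learner's guess. We run learners at geometrically spaced noise levels and sample each item in proportion to its largest normalized radius.

**Size.** Each kept item reduces the entropy of one learner's posterior by a fixed amount. That entropy starts at $\log|G|$, which bounds the sample size. The work is to find an informative observation for an arbitrary metric. We obtain it from an optimal rate-distortion channel.

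**Correctness.** To estimate $f_t(x)$, place the hidden point at $ox$, where $o$ is a public random anchor, and measure the distance from $o$ to the guess. The hidden point is uniform for every $x$, so the error is governed by the same radius for every $x$. This is where we use invariance.

Moving the hidden point from $o$ to $ox$ changes the law of the observations by a relative entropy proportional to $\tilde F_t(x)$. We prove a martingale inequality for the hidden point $o$ and transfer it to all queries at once. A query then pays in proportion to its own cost, where the union bound charged $\log|G|$.

**The separation.** The stream has $s$ phases of $s$ items, and a query makes one item per phase $s$ times heavier than the others. An adaptive adversary chooses a discarded item in each phase. To prevent an oblivious adversary from exploiting the same freedom, every item also checks a hash of the query's earlier choices. Any fixed stream then pins down almost all the choices that matter.

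**Origins of the ideas.** Our radii and change of measure are sequential counterparts of the log-concave importance scores and the shift argument in [JLLS23]. Charging scores to information gain parallels the determinant argument of [CMP16] and the analysis of Thompson sampling in [RV16]. Our channels are exponential mechanisms [MT07], chosen through the variational formula for the rate-distortion function [Bla72]. Chaining by changes of measure appears in [AB07], and the self-normalized martingale we use appears in [Del09]. The hashes form a random tree code in the spirit of [Sch96].

## 3 Importance Sampling with Posterior Radii

Fix a group $G$, a finite query set $Q\subseteq G$ containing $1$, and a finite nonempty set $S\subseteq G$ with

$$|SQ^{-1}|\le\tfrac98|S|. \tag{1}$$

Let $H\ge\max\{2,\ln|S|\}$, and write $f(y,z)=f(y^{-1}z)$. Relative entropy $\mathrm{KL}$ and mutual information $I$ are measured in nats. A *channel* is a family $(K_y)_{y\in G}$ of distributions on a common finite set.

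**Definition 3.1 (Informative costs).** Let $\Gamma\ge1$. A function $f:G\to\mathbb R_+$ is *$\Gamma$-informative* if $\sqrt f$ is a length function and, for every $\rho>0$ and every distribution $\mu$ on $S$, there is a channel $K$ such that:

- **(I1)** $\mathrm{KL}(K_y\|K_z)\le f(y,z)/\rho$ for all $y,z\in G$.
- **(I2)** If $y,y'\sim\mu$ are independent and $c\sim K_y$, then $I(y;c)\ge\big(\Pr[f(y,y')\ge\rho]-\frac18\big)/\Gamma$.

We fix one such channel $K[f,\rho,\mu]$ for every triple. Given $\epsilon,\delta\in(0,\frac12)$, $\Delta\ge2$ and a sufficiently large absolute constant $C$, set

$$L=\Big\lceil C\ln\frac{\Gamma H\ln\Delta}{\epsilon\delta}\Big\rceil,\qquad T=17L,\qquad a=\frac{2^{18}L^2T}{\epsilon^2},$$

$$J=\{j\in\mathbb Z:-\log_2(32\Delta)\le j\le L\},\qquad k=8a\Gamma H|J|.$$

The choice of $C$ ensures that

$$9k/a\le\epsilon\,2^{L/2-12},\qquad \ln(4L|J|/\delta)\le T. \tag{2}$$

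For use in Section 6, we let the adversary announce with each item a *floor* $p'_t\in[0,1]$ on its sampling probability, subject to $\sum_tp'_t\le k$. Elsewhere the floors are zero.

**Theorem 3.2.** *On any adaptive stream of $\Gamma$-informative items, the following holds with probability $1-\delta$. Algorithm 1 keeps at most*

$$4k=O\big(\epsilon^{-2}\Gamma HL^3(L+\log\Delta)\big)$$

*items, and for all $t$ and all $x\in Q$ with $F_t(x)\le\Delta$,*

$$|\tilde F_t(x)-F_t(x)|\le\epsilon\max\{F_t(x),1\}.$$

### 3.1 The Algorithm

A *list* is a sequence of pairs $(g,\rho)$, where $g$ is an item and $\rho>0$. A list and a *hidden point* $y\in G$ define the following random process, which we call the *learner*.

The learner starts with the uniform distribution $\mu$ on $S$ and goes through the list. For a pair $(g,\rho)$, it observes a sample of $K[g,\rho,\mu]_y$ with probability $1/a$, and a blank otherwise. It then updates $\mu$ by Bayes' rule. By (I1), all distributions of a channel have the same support, so the update is defined for every hidden point. The observations form the *transcript*. A *guess* $\hat y$ is a fresh sample from the final $\mu$.

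The *radius* of an item $f$ with respect to the list is the least $\rho\ge0$ such that

$$\Pr[f(y,\hat y)>\rho]\le\tfrac14\qquad\text{when }y\text{ is uniform on }S.$$

This number is determined by $f$ and the list. If it is positive, minimality gives $\Pr[f(y,\hat y)\ge\rho]>\frac14$.

**Algorithm 1 (Posterior sampling).** Start with an empty list for each *level* $j\in J$. When $f_t$ arrives:

1. Compute its radius $\rho_{t,j}$ with respect to each list $j$. Let $j_t$ maximize $2^j\rho_{t,j}$.
2. Set $p_t^*=\min\{1,\,a2^{j_t}\rho_{t,j_t}\}$ and $p_t=\max\{p_t^*,p'_t\}$.
3. With probability $p_t$, keep $f_t$ with weight $1/p_t$.
4. If $f_t$ was kept and $p_t=p_t^*$, append $(f_t,\rho_{t,j_t})$ to list $j_t$.

By conditioning on the adversary's own randomness, we may assume that it is deterministic. We use Ville's inequality repeatedly: a nonnegative supermartingale that starts at $1$ ever exceeds $1/\beta$ with probability at most $\beta$.

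### 3.2 Size

**Lemma 3.3 (Size).** *With probability $1-\delta/2$, at most $4k$ items are kept, and $\sum_t(w_t+1)p_t\le9k$.*

*Proof.* Fix a run of the algorithm and one of its lists, and let $y$ be uniform on $S$. Given the learner's transcript so far, $y$ and $\hat y$ are independent samples of $\mu$. An appended pair $(f,\rho)$ satisfies $\Pr[f(y,\hat y)\ge\rho]>\frac14$. Averaging (I2) over transcripts, the new observation has conditional mutual information at least $1/(8a\Gamma)$ with $y$. The total information is at most $H$, so the list has at most $8a\Gamma H$ entries. Hence the steps with $p_t=p_t^*$ keep at most $k$ items in every run.

Let $\xi_t$ indicate that $f_t$ is kept. Conditioned on the past,

$$\mathbb E\,e^{p_t/2-\xi_t}\le1,\qquad \mathbb E\,e^{\xi_t-2p_t}\le1. \tag{3}$$

Apply Ville's inequality to the product of the first factors over the steps with $p_t=p_t^*$, and to the product of the second factors over the other steps. Since $\ln(4/\delta)\le k$, the following holds with probability $1-\delta/2$. The former steps have $\sum p_t\le4k$. The latter steps, whose probabilities sum to at most $k$, keep at most $3k$ items. Finally, $(w_t+1)p_t=\xi_t+p_t$. ∎

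### 3.3 Correctness

We first relate the learner to the costs.

**Lemma 3.4.** *Fix a run, a time $t$, a level $j$ and a query $x\in Q$. Consider list $j$ just before time $t$.*

1. *For every $z\in G$, the transcripts for the hidden points $zx$ and $z$ have relative entropy at most $2^j\tilde F_{t-1}(x)$.*
2. *If $2^j\tilde F_{t-1}(x)\le\frac18$, then $f_t(x)\le4\rho_{t,j}$.*

*Proof.* An entry $(f_u,\rho)$ of list $j$ has $p_u\le a2^j\rho$ and $w_u=1/p_u$. By (I1), its contribution to the chain rule for relative entropy is at most $f_u(x)/(a\rho)\le2^jw_uf_u(x)$. Summing proves part 1.

For part 2, write $\rho=\rho_{t,j}$. Let $y$ be uniform on $S$, and let $z=yx^{-1}$. By (1), the law of $z$ is within total variation $\frac18$ of the law of $y$. So a guess $\hat z$ for the hidden point $z$ has $f_t(z,\hat z)\le\rho$ with probability at least $\frac58$.

By part 1 and Pinsker's inequality, a guess $\hat y$ for the hidden point $y$ has $f_t(z,\hat y)\le\rho$ with probability at least $\frac58-\frac14=\frac38$. It also has $f_t(y,\hat y)\le\rho$ with probability at least $\frac34$. The two events intersect, and the triangle inequality gives $\sqrt{f_t(x)}=\sqrt{f_t(z,y)}\le2\sqrt\rho$. ∎

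*Proof of Theorem 3.2.* The proof has four steps.

**Step 1: probes.** For the analysis, attach to each level $T$ independent learners, called *probes*, that follow its list as the list grows. Each probe has an *anchor* $o\in G$. At each time $u$, before the coin for $f_u$ is tossed, the probe draws a fresh guess $\hat y_u$ and *reads* the number $f_u(o,\hat y_u)$. Its *record* consists of its anchor, transcript and guesses. Let $Y_{u,j}$ be a median of the $T$ readings of level $j$ at time $u$.

For a fixed run, we consider two kinds of laws on the records.

- Under $P$, the anchor is uniform on $SQ^{-1}$ and the hidden point is $o$.
- Under $P_x$, for $x\in Q$, the anchor is uniform on $Sx^{-1}$ and the hidden point is $ox$.

Given the transcript, the guesses have the same law in both cases. By (1) and Lemma 3.4, the record of one level-$j$ probe, up to its reading at time $t$, satisfies

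$$\mathrm{KL}(P_x\|P)\le\ln\tfrac98+2^j\tilde F_{t-1}(x). \tag{4}$$

Under $P_x$ the hidden point is uniform on $S$, and $f_u(o,ox)=f_u(x)$. By the triangle inequality, the square root of each reading is within $\sqrt{\rho_{u,j}}$ of $\sqrt{f_u(x)}$ with probability at least $\frac34$. Hoeffding's inequality gives

$$P_x\Big[\big|\sqrt{Y_{u,j}}-\sqrt{f_u(x)}\big|>\sqrt{\rho_{u,j}}\Big]\le e^{-T/8}\le\gamma:=2^{-3L}. \tag{5}$$

**Step 2: martingales.** Fix $j_0\in J$ with $j_0\le0$, and put $\Phi=2^{-j_0}$. For $0\le i\le L$, let

$$b_{u,i}=p_u\Phi2^{-i}/a.$$

If $p_u<1$, the sampling rule gives $\rho_{u,j_0+i}\le b_{u,i}$. Define $V_{u,0}=0$ and, for $1\le i\le L$,

$$V_{u,i}=\min\Big\{\big(\sqrt{Y_{u,j_0+i}}-\sqrt{b_{u,i}}\big)_+^2,\ 4b_{u,0}\Big\},\qquad D_{u,i}=V_{u,i}-V_{u,i-1}.$$

Let $U_t=\{u\le t:0<p_u<1\}$ and $\eta_i=2^i\sqrt{aT}/\Phi$. For $1\le i\le L$ and each sign, define

$$M_t=\exp\sum_{u\in U_t}\Big(\pm\eta_i(w_u-1)D_{u,i}-\frac{\eta_i^2}{2}\cdot\frac{w_u+1}{p_u}D_{u,i}^2\Big).$$

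We have $e^{X-X^2/2}\le1+X+X^2/2$ for every real $X$. Hence any mean-zero random variable $X$ satisfies

$$\mathbb E\exp\big(X-\tfrac12X^2-\tfrac12\mathbb EX^2\big)\le1.$$

Also, both possible values of $w_u$ satisfy $(w_u-1)^2+\mathbb E(w_u-1)^2\le(w_u+1)/p_u$.

Now run the probes under $P$ alongside the algorithm, hidden from the adversary. The number $D_{u,i}$ is determined before the coin for $f_u$ is tossed, so $M_t$ is a supermartingale. The probes do not affect the run. Therefore $\mathbb E_PM_t$ is the conditional expectation of $M_t$ given the run up to time $t$, and it is a supermartingale with respect to the run.

There are at most $2L|J|$ choices of $j_0$, $i$ and the sign. By Ville's inequality and (2), with probability $1-\delta/2$ all of them satisfy

$$\ln\mathbb E_PM_t\le T\qquad\text{for all }t. \tag{6}$$

From now on, fix a run in which (6) and the conclusion of Lemma 3.3 hold. The rest of the proof is deterministic.

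**Step 3: approximating one query.** Fix $x\in Q$. We use induction on $t$, as long as $F_t(x)\le\Delta$. Write

$$F=\max\{F_t(x),1\},\qquad \tilde F=\tilde F_t(x),\qquad v_u=f_u(x).$$

The induction hypothesis gives $\tilde F_{t-1}(x)\le2F$. Choose $j_0$ so that $16F\le\Phi<32F$. Then $2^{j_0}\tilde F_{t-1}(x)\le\frac18$, and Lemma 3.4 yields

$$v_u\le4b_{u,0}\qquad\text{for all }u\le t\text{ with }p_u<1. \tag{7}$$

In particular, $v_u=0$ when $p_u=0$. The error at time $t$ is therefore

$$E:=\tilde F_t(x)-F_t(x)=\sum_{u\in U_t}(w_u-1)v_u .$$

Let $u\in U_t$. Both $v_u$ and $V_{u,i}$ always lie in $[0,4b_{u,0}]$. For $i\ge1$, outside the event in (5) we have $\sqrt{v_u}-2\sqrt{b_{u,i}}\le\sqrt{V_{u,i}}\le\sqrt{v_u}$, and hence

$$0\le v_u-V_{u,i}\le4\sqrt{v_ub_{u,i}}. \tag{8}$$

For $i=0$, inequality (8) always holds by (7). Writing $\mathbb E_x$ for expectation under $P_x$, we obtain

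$$\mathbb E_xD_{u,i}^2\le32v_ub_{u,i}+32\gamma b_{u,0}^2,\qquad \mathbb E_x|v_u-V_{u,L}|\le12\cdot2^{-L/2}b_{u,0}. \tag{9}$$

The second bound uses (7) again.

**Step 4: chaining.** Since $v_u=\sum_{i=1}^LD_{u,i}+(v_u-V_{u,L})$, we can write $E=\sum_{i=1}^LE_i+R$, where

$$E_i=\sum_{u\in U_t}(w_u-1)\,\mathbb E_xD_{u,i},\qquad R=\sum_{u\in U_t}(w_u-1)\,\mathbb E_x(v_u-V_{u,L}).$$

By (9), Lemma 3.3 and (2),

$$|R|\le12\cdot2^{-L/2}\,\Phi\cdot9k/a\le\epsilon F/8.$$

The same three statements, with $\Phi<32F$, give

$$\sum_{u\in U_t}\frac{w_u+1}{p_u}\,\mathbb E_xD_{u,i}^2\le\frac{32\Phi2^{-i}}{a}(F+\tilde F)+\frac{32\gamma\Phi^2\cdot9k}{a^2}\le\frac{64\Phi2^{-i}}{a}(F+\tilde F). \tag{10}$$

The martingale with index $i$ involves only the probes of levels $j_0+i$ and $j_0+i-1$. By (4), their records have total relative entropy at most

$$T\big(2\ln\tfrac98+\tfrac3{16}2^i\big)\le T2^{i-1}.$$

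The Donsker–Varadhan inequality and (6) now give

$$\mathbb E_x\ln M_t\le\mathrm{KL}(P_x\|P)+\ln\mathbb E_PM_t\le T2^i.$$

Using both signs and (10),

$$|E_i|\le\frac{T2^i}{\eta_i}+\frac{\eta_i}{2}\cdot\frac{64\Phi2^{-i}}{a}(F+\tilde F)\le64\sqrt{T/a}\,(F+\tilde F)=\frac{\epsilon}{8L}(F+\tilde F).$$

Thus $|E|\le\frac\epsilon4(F+\tilde F)\le\frac\epsilon4(2F+|E|)$, so $|E|\le\epsilon F$. This completes the induction and the proof. ∎

## 4 Application: Length Functions on Groups

**Lemma 4.1.** *Every length function $f$ is $O(\log H)$-informative.*

*Proof.* The function $\sqrt f$ is a length function because the square root is increasing and subadditive. Fix $\rho$ and $\mu$. Let $d(y,z)=\min\{1,f(y,z)/\rho\}$, which is a pseudometric, and let $\pi=\Pr[f(y,y')\ge\rho]$ for independent $y,y'\sim\mu$.

For $\lambda>0$, define

$$\Lambda(\lambda)=\min_K\big\{I(y;c)+\lambda\,\mathbb E\,d(y,c)\big\},$$

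where $y\sim\mu$, $c\sim K_y$, and $K$ ranges over channels with outputs in $S$. We have $I(y;c)=\min_q\mathbb E_y\mathrm{KL}(K_y\|q)$, the minimum being over distributions $q$ on $S$. Minimizing over $K$ first gives

$$\Lambda(\lambda)=\min_q\ \mathbb E_y\Big[-\ln\sum_cq(c)e^{-\lambda d(y,c)}\Big]. \tag{11}$$

For a minimizer $q$, the channel $K_y(c)\propto q(c)e^{-\lambda d(y,c)}$ is optimal. This formula defines $K_y$ for every $y\in G$. The triangle inequality gives $K_y(c)\le e^{2\lambda d(y,z)}K_z(c)$, and so

$$\mathrm{KL}(K_y\|K_z)\le2\lambda d(y,z). \tag{12}$$

Let $I_\lambda$ be the mutual information of this channel. Using the same channel as a candidate for $\Lambda(\lambda/2)$ shows that

$$\frac{\Lambda(\lambda/2)}{\lambda/2}-\frac{\Lambda(\lambda)}{\lambda}\le\frac{I_\lambda}{\lambda}. \tag{13}$$

The channel that outputs $y$ itself shows that $\Lambda(\lambda)\le H$. On the other hand, apply (11) with $\lambda=1$, and use $-\ln r\ge1-r$ and $1-e^{-d}\ge d/2$. With $c\sim q$ independent of $y$ and $y'$, we get

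$$\Lambda(1)\ge\tfrac12\,\mathbb E\,d(y,c)\ge\tfrac14\,\mathbb E\,d(y,y')\ge\pi/4.$$

Let $\ell=\lceil\log_2(32H)\rceil$, and sum (13) over $\lambda=2,4,\dots,2^\ell$. The left side telescopes to at least $\pi/4-1/32$. Hence some such $\lambda$ has $I_\lambda/\lambda\ge(\pi-\frac18)/(4\ell)$.

Run this channel with probability $1/(2\lambda)$, and output a blank otherwise. This multiplies both the relative entropies and the mutual information by $1/(2\lambda)$. So (I1) follows from (12), and (I2) holds with $\Gamma=8\ell$. ∎

*Proof of Theorem 1.1.* Apply Theorem 3.2 and Lemma 4.1 with $Q=S=G$. If $F_t(x)=0$, then $\tilde F_t(x)=0$. Otherwise $F_t(x)\ge1$, and the error guarantee is multiplicative. ∎

We now check the examples in Section 1.1. Identify subsets of $[n]$ with $\mathbb F_2^n$, and assume $f(\emptyset)=0$.

- If $f$ is symmetric and submodular, then $f(A\triangle B)\le f(A\setminus B)+f(B\setminus A)\le f(A)+f(B)$. The second inequality is submodularity for $A$ and the complement of $B$. This case includes hyperedge cut functions.
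- If $f$ is monotone and subadditive, then $f(A\triangle B)\le f(A\cup B)\le f(A)+f(B)$.
- In any group, the indicator of the complement of a subgroup is a length function. This case includes the coordinates of a linear code.

## 5 Application: Seminorms and Subspace Embeddings

Powers $p>1$ violate the triangle inequality, so they need a different channel.

**Lemma 5.1.** *Let $G$ be a subgroup of $\mathbb R^n$, and let $f(x)=\phi(\|Ax\|_\infty)$, where $A$ has $N$ rows. Suppose that $\phi(0)=0$, that $\phi$ is nondecreasing, and that $\phi(r)/r^2$ is nonincreasing. Then $f$ is $O(\log^2(2N))$-informative.*

Besides $\phi(r)=r^p$ for $p\le2$, this covers the Huber and Tukey losses, which were sparsified offline in [JLLS24].

*Proof.* The function $\sqrt\phi$ is nondecreasing, and it is subadditive because $\sqrt{\phi(r)}/r$ is nonincreasing. So $\sqrt f$ is a length function.

Fix $\rho$ and $\mu$. We may assume $\Pr[f(y,y')\ge\rho]>\frac18$, since otherwise a constant channel works. Rescale $A$ and the argument of $\phi$ so that the least value of $\|A(y-y')\|_\infty$, over $y,y'\in S$ with $f(y,y')\ge\rho$, is $1$. Then $\phi(1)\ge\rho$, and $d(y,z)=\min\{1,\|A(y-z)\|_\infty\}$ satisfies $d(y,z)^2\le f(y,z)/\rho$ on all of $G$.

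Let $m_i$ be a median of $(Ay)_i$ under $\mu$. The outputs of the channel are the $2N$ pairs $(i,\pm)$ and a symbol $\bot$. Let $g_{i,\pm}(y)$ be $\pm2((Ay)_i-m_i)$ clipped to $[0,1]$, and let $g_\bot=\frac12$. Set

$$K_y(c)\propto e^{\lambda g_c(y)},\qquad\lambda=2\ln(20N).$$

Since $|g_c(y)-g_c(z)|\le2d(y,z)$, all log-likelihood ratios between $K_y$ and $K_z$ are at most $\theta=4\lambda d(y,z)$ in absolute value. Their total variation distance is then at most $\theta$, and

$$\mathrm{KL}(K_y\|K_z)\le\sum_c\big(K_y(c)-K_z(c)\big)\ln\frac{K_y(c)}{K_z(c)}\le2\theta^2\le32\lambda^2f(y,z)/\rho.$$

Call $y$ *far* if $g_c(y)=1$ for some $c$. If $\|A(y-y')\|_\infty\ge1$, then $y$ or $y'$ is far. So $y\sim\mu$ is far with probability at least $\frac1{16}$.

Let $Z(y')=\{c\ne\bot:g_c(y')=0\}$. Comparing with the weight of $\bot$ gives $K_{y'}(Z(y'))\le2Ne^{-\lambda/2}=\frac1{10}$. If $y$ is far, then $K_y(\bot)\le\frac1{20}$, and each $c\ne\bot$ belongs to $Z(y')$ with probability at least $\frac12$ over $y'\sim\mu$. Therefore

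$$\mathbb E_{y,y'}\,\mathrm{TV}(K_y,K_{y'})\ge\tfrac1{16}\big(\tfrac{19}{40}-\tfrac1{10}\big)>\tfrac1{50}.$$

The expected total variation distance from $K_y$ to the mixture $\mathbb E_{y'}K_{y'}$ is thus at least $\frac1{100}$. Pinsker's inequality gives $I(y;c)\ge2\cdot10^{-4}$. Running the channel with probability $1/(32\lambda^2)$ proves the lemma. ∎

*Proof of Theorem 1.2.* For $p\le1$, the $p$-th power of a seminorm is a length function, and we use Lemma 4.1. In part 2 we use Lemma 5.1.

Assume that $\kappa$ is an integer and $\epsilon\le\frac13$. Let $B=\lceil(2n^2/\epsilon^2)^{1/p}\rceil$ and $r=\lceil2^{1/p}\rceil$, and take

$$G=(\kappa B)^{-1}\mathbb Z^n,\qquad Q=G\cap[-r,r]^n,\qquad S=G\cap[-10nr,10nr]^n.$$

Then $|S-Q|/|S|\le(1+\frac1{10n})^n\le\frac98$, and we can take $H=O(n\log(n\kappa/\epsilon))$. Theorem 3.2 with $\Delta=4$ gives the claimed sample sizes. It remains to extend its guarantee from $Q$ to $\mathbb R^n$.

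Fix $t$. Both $F_t$ and $\tilde F_t$ are homogeneous of degree $p$, and both are invariant under translation by the subspace on which $F_t$ vanishes. So it suffices to consider $x$ orthogonal to that subspace with $F_t(x)=2$. Then $\|x\|_2\le r$, and we can write $x=x'+z$ with $x'\in Q$ and $\|z\|_\infty\le1/(\kappa B)$.

Each vector $e_i/\kappa$ belongs to $Q$ and has $F_t(e_i/\kappa)\le1$, so $\tilde F_t(e_i/\kappa)\le2$. By Minkowski's inequality, $\sqrt{F_t}$ and $\sqrt{\tilde F_t}$ are length functions on $\mathbb R^n$. Each of them is therefore at most $n\sqrt{2B^{-p}}\le\epsilon$ at $z$.

It follows that $F_t(x')\in[1,4]$, so $\tilde F_t(x')\in(1\pm\epsilon)F_t(x')$. The triangle inequality now gives $\tilde F_t(x)\in(1\pm O(\epsilon))F_t(x)$. Rescaling $\epsilon$ completes the proof. ∎

For spectral hypergraph sparsification, the items are $\max_{u,v\in e}(x_u-x_v)^2$ times positive integer weights of total $W$. If $x$ sums to zero on each connected component, then $\|x\|_2^2/n^2\le F_t(x)\le2W\|x\|_2^2$. The lower bound follows by taking, in each component, a shortest hyperedge path between the largest and smallest coordinates. After scaling, the stream is therefore $\mathrm{poly}(nW)$-conditioned.

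## 6 The Quadratic Price for General Costs

We use the following one-query bound.

**Lemma 6.1 ([KS25, Lemma 2.3]).** *Let an adaptive adversary choose numbers $g_t\in\{0\}\cup[1,\infty)$ of total at most $\Delta$, together with sampling probabilities $p_t\ge\min\{1,a'g_t/\sum_{u\le t}g_u\}$. For a suitable $a'=O(\epsilon^{-2}\log\frac{\log\Delta}{\epsilon\delta})$, with probability $1-\delta$, we have $\sum_{u\le t}w_ug_u\in(1\pm\epsilon)\sum_{u\le t}g_u$ for all $t$.*

### 6.1 Proof of Theorem 1.3 (Separation)

Let $q\in[s^4,2s^4]$ be prime, and regard $[s]$ as a set of nonzero elements of $\mathbb F_q$.

**Claim 6.2.** *There are linear forms $h_{j,i}$ on $\mathbb F_q^s$, for $j,i\in[s]$, such that $h_{j,i}$ depends only on the first $j-1$ coordinates and the following holds. If the first nonzero coordinate of $z$ is $z_l$, and $l<j\le s$, then fewer than $4(j-l)$ of the forms $h_{j',i}$ with $l<j'\le j$ vanish at $z$.*

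*Proof.* Choose the forms independently and uniformly. For fixed $l$ and $j$, only $z_l,\dots,z_{j-1}$ matter, which gives at most $q^{j-l}$ cases. In each case, the at most $s^2$ relevant forms vanish independently with probability $1/q$. The failure probability is at most

$$\sum_{l<j}q^{j-l}(s^2/q)^{4(j-l)}\le\sum_{l<j}q^{-(j-l)}\le s^2/q<1.\qquad∎$$

The items are the triples $(j,i,v)\in[s]\times[s]\times\mathbb F_q$. We call $j$ the *phase* of the item, and the equation $h_{j,i}(x)=v$ its *check*. The queries are the vectors $x\in\mathbb F_q^s$ and one more query $\star$. The costs are

$$f_{j,i,v}(\star)=1,\qquad f_{j,i,v}(x)=1+s\cdot\mathbf 1[x_j=i]+s^5\cdot\mathbf 1[h_{j,i}(x)\ne v].$$

**The adaptive adversary.** The adversary builds a query $x$ one coordinate at a time. In phase $j$ it presents the $s$ items $(j,i,h_{j,i}(x))$, which depend only on the coordinates already chosen. If one of these items is discarded, it sets $x_j$ to that item's index $i$. Otherwise it sets $x_j=0$.

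At the end, $x$ passes every check, and every kept item has cost $1$ at $x$. Hence $\tilde F_m(x)=\tilde F_m(\star)$, which is at most $\frac76s^2$ for a $\frac16$-coreset. If at least $s/2$ phases contain a discarded item, then $F_m(x)\ge\frac32s^2$. This would force $\tilde F_m(x)\ge\frac54s^2$, a contradiction. So more than half of the phases are kept in full, proving part 2.

**The oblivious algorithm.** We may assume $\epsilon\ge1/s$, since otherwise we can keep the whole stream.

Let $X_t$ be the set of vectors that pass the first $t$ checks. Let $l_t$ be the first coordinate that is not constant on $X_t$, with $l_t=s+1$ if there is none. Then $l_0=1$, and $l_t$ is nondecreasing. Call a triple *early* if, at the time $t$ of its first arrival, its phase exceeds $l_t$.

There are at most $4s$ early triples. To see this, append $s+1$ to the sequence $(l_t)$, and let $l<l'$ be consecutive distinct values in it. Let $\tau$ be the last time with $l_\tau=l$. Every early triple with phase in $(l,l']$ has arrived by time $\tau$. These triples have distinct pairs $(j,i)$, because $X_\tau$ is nonempty. Their forms all vanish on the difference of two points of $X_\tau$ that first differ at coordinate $l$. By Claim 6.2 there are at most $4(l'-l)$ of them, and these bounds sum to at most $4s$.

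Run Algorithm 1 on the group $\mathbb F_q^{s+1}$, with $\Delta=2s^2$, and represent each item by the length function

$$(x,x_0)\mapsto\mathbf 1[h_{j,i}(x)\ne vx_0].$$

Let $c_t$ be the number of copies of the current triple seen so far, including this one. Use the floors

$$p'_t=\min\Big\{1,\ \frac{a'(s+1)}{t}+\frac{a'}{c_t}\,\mathbf 1[\text{the current triple is early}]\Big\},\qquad a'=O\big(\epsilon^{-2}\log\tfrac{s}{\epsilon\delta}\big).$$

They sum to $O(a's\log s)$, which is at most $k$ when the constant $C$ is large enough. By Theorem 3.2 and Lemma 4.1, the algorithm keeps $\tilde O(\epsilon^{-2}s)$ items. Taking $x_0=1$, it also approximates within $1\pm\epsilon$ the number of checks failed by every $x$, at all times.

Next, apply Lemma 6.1 to the following functions of an item:

- the constant function $1$;
- the indicator of each early triple;
- for each $\tau$ with $X_\tau\ne\emptyset$ and each $i'\in\{0\}\cup[s]$, the function
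$$g_{\tau,i'}(j,i,v)=1+s\cdot\mathbf 1[j<l_\tau,\ i=x_j^\tau]+s\cdot\mathbf 1[j=l_\tau,\ i=i'],$$
where $x^\tau$ is any point of $X_\tau$.

Because the stream is oblivious, these are $\mathrm{poly}(s)$ functions fixed in advance. The floors meet the requirement of the lemma for each of them. With probability $1-\delta$, all their prefix sums are approximated within $1\pm\epsilon$.

Now fix a time $\tau$. The query $\star$ is handled by the constant function.

If $x\in X_\tau$, then on the first $\tau$ items its cost equals some $g_{\tau,i'}$ plus $s$ times a sum of indicators of early triples. So its total cost is approximated within $1\pm\epsilon$.

If $x\notin X_\tau$, then the failed checks contribute at least $s^5$, and this contribution is approximated within $1\pm\epsilon$. The remaining true and estimated contributions are each at most $4(s+1)s^2=O(\epsilon s^5)$. Rescaling $\epsilon$ and $\delta$ proves part 1. ∎

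### 6.2 Proof of Theorem 1.4 (Tightness)

We bound the total sensitivity and the size of a net in terms of $s$, and then apply the union bound of [KS25].

**Sensitivities.** Fix any stream of length $m$. Let $\sigma_t=\sup_xf_t(x)/F_t(x)$, with $0/0=0$. For $\alpha\in(0,1)$, let $N_\alpha$ be the number of times $t$ with $\sigma_t>\alpha$. For each such $t$, choose $x_t$ with $f_t(x_t)>\alpha F_t(x_t)$.

Select each of these times independently with probability $\alpha/4$. By Markov's inequality, with probability at least $\frac34$ the selected items before $t$ have total cost at most $f_t(x_t)$ at $x_t$. Delete the selected times at which this fails. We conclude that some subsequence of length at least $\frac3{16}\alpha N_\alpha$ has the property that each of its items at least doubles the cost of some query.

An online $\epsilon$-coreset of this subsequence must keep every item, since $(1+\epsilon)/2<1-\epsilon$. Hence $N_\alpha\le6s/\alpha$, and

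$$\sum_t\sigma_t\le\int_0^1\min\{m,6s/\alpha\}\,d\alpha=O(s\log m).$$

**A net.** By hypothesis, every sum of at most $2m$ items has a $(1\pm\epsilon)$-approximation supported on $s$ items. After dropping items that are identically zero, its weights are at most $4mW$. Round them down to multiples of $\epsilon/(sW)$. This changes each value by at most $\epsilon$, and nonzero costs are at least $1$.

We obtain a fixed family $\mathcal A$ that contains a $(1\pm2\epsilon)$-approximation of every such sum, with

$$\log|\mathcal A|=O\big(s\log(|\mathcal U|mWs/\epsilon)\big).$$

For each ordered pair $A,B\in\mathcal A$, choose a query $x$ with $A(x)>(1+8\epsilon)B(x)$, if one exists. Let $Q'$ be the set of chosen queries.

Suppose that two sums of at most $2m$ items agree within $1\pm\epsilon$ on $Q'$. Their approximations in $\mathcal A$ then differ on $Q'$ by a factor of at most

$$\frac{1+2\epsilon}{(1-2\epsilon)(1-\epsilon)}\le1+8\epsilon.$$

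By the definition of $Q'$, the same bound holds on every query. So the two sums agree within $1\pm O(\epsilon)$ everywhere.

**The sampler.** Let

$$a'=O\Big(\epsilon^{-2}\log\frac{|\mathcal A|\log(mW)}{\epsilon\delta}\Big).$$

Let $p_t$ be $\min\{1,a'(\sigma_t+1/t)\}$, rounded up to the reciprocal of an integer. The rounding at most doubles it. Apply Lemma 6.1 to each query in $Q'$ and to the constant function $1$.

With probability $1-\delta/2$, at every time $\tilde F_t$ agrees with $F_t$ within $1\pm\epsilon$ on $Q'$, and its weights are integers of total at most $2m$. It is then a sum of at most $2m$ items, so it is an $O(\epsilon)$-coreset by the net property.

Finally, $\sum_tp_t=O(a's\log m)$ in every run. By (3) and Ville's inequality, the number of kept items is $O(a's\log m)$ with probability $1-\delta/2$. This is the claimed bound. ∎
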